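# Skewer theorems characterize three-dimensional spaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabachnikov's correspondence principle turns configuration theorems of the projective plane into theorems about common perpendiculars ("skewers") of lines in Euclidean, elliptic and hyperbolic 3-space. We extend it to every Riemannian 3-manifold, with an explicit leading error term that is linear in the traceless Ricci tensor. We then prove a converse, one theorem at a time. Take any projective configuration theorem with independent hypotheses and distinct points and lines, or take the Petersen–Morley theorem. Its skewer version holds in a connected Riemannian manifold of dimension at least 3 if and only if the dimension is 3 and the curvature is constant.

## 1. Previous work

The *skewer* $S(a,b)$ of two lines is their common perpendicular. The Petersen–Morley theorem [M] says that $S(a,S(b,c))$, $S(b,S(c,a))$ and $S(c,S(a,b))$ share a skewer.

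The most general previous result is Tabachnikov's correspondence principle [T, Theorem 5], which builds on ideas of Study [St], Morley and Coxeter. In a plane configuration theorem, replace both points and lines by lines in space, and replace incidence by intersection at a right angle. The principle asserts that the resulting statement holds in the three classical 3-dimensional geometries. It is surveyed in [T2], and Fomin and Pylyavskyy [FP] note that it applies to their tiling theorems. Later work [PS, KL] studies how plane incidence theorems depend on the ground field or ring.

To my knowledge, the principle has not been studied in variable curvature or in higher dimension, and no converse was known. The classical characterization of Desarguesian Riemannian manifolds (see [Tr]) concerns points lying on geodesics. That is a different incidence structure, and it allows every dimension.

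## 2. Definitions and results

### Configuration theorems

Let $\Gamma$ be a graph on $\{1,\dots,N\}$. Its edges are the *hypotheses*. Let $k,l$ be distinct nonadjacent vertices, the *conclusion*, and put $\Gamma^+=\Gamma+kl$. The notation $j\sim i$ always refers to $\Gamma^+$.

A *planar realization* is a tuple $u\in(S^2)^N$ with $u_i\cdot u_j=0$ for $ij\in\Gamma$. The vector $u_i$ represents a point of $\mathbb{RP}^2$ or its polar line. Call $u$ *regular* if:

* **(R1)** the functions $u_i\cdot u_j$, $ij\in\Gamma$, have independent differentials at $u$;
* **(R2)** $u_k\cdot u_l=0$ in all planar realizations near $u$.

We call $T=(\Gamma,kl)$ a *configuration theorem* if it has a regular realization.

Condition (R1) is automatic for ruler constructions. In these, each vertex has at most two earlier neighbours, which are nonparallel if there are two. The Jacobian is then block triangular with surjective diagonal blocks.

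Call $T$ a *proper projective theorem* if $\Gamma^+$ is bipartite, with classes called points and lines, and some regular realization has pairwise distinct points and pairwise distinct lines. The theorems of Pappus and Desargues are examples. Distinctness excludes tautologies that merely express the uniqueness of the line through two points.

The *Petersen–Morley theorem* uses the polarity and is not bipartite. It is the ruler construction with free elements $a,b,c$, followed by $a'=S(b,c)$ and $a''=S(a,a')$ with their cyclic analogues, and finally $d=S(a'',b'')$. Its conclusion is the pair $d,c''$.

### Skewer theorems in a manifold

A *skewer realization* consists of unit-speed geodesics $\gamma_i$ and parameters $s_{ij}$ such that
$$\gamma_i(s_{ij})=\gamma_j(s_{ji}),\qquad \langle\dot\gamma_i(s_{ij}),\dot\gamma_j(s_{ji})\rangle=0\qquad(ij\in\Gamma).\tag{1}$$
The unknowns in (1) are the initial points, the initial directions and the parameters. In Euclidean space we write the lines as $L_i(s)=o_i+su_i$ and their meeting points as $p_{ij}$.

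A realization $C$ in $\mathbb R^n$ is *admissible* if it lies in a 3-dimensional linear subspace, its directions form a regular planar realization, and equations (1) in $\mathbb R^n$ have independent differentials at $C$. By Lemma 5 below, the last condition is automatic for $n=3$. By the same lemma, $L_k$ and $L_l$ meet at a right angle at a point $p_{kl}=L_k(s_{kl})=L_l(s_{lk})$.

Let $(M,g)$ be a smooth Riemannian manifold and $p\in M$. To describe configurations of size $r$ near $p$, let $g_r$ be the pullback of $r^{-2}g$ by $x\mapsto\exp_p(rx)$. On any fixed ball of $T_pM$, the metric $g_r$ is smooth in $r$ and equals the Euclidean metric $\delta$ up to $O(r^2)$. By the implicit function theorem, the $g_r$-realizations near an admissible $C$ form a smooth family, with local parameters $q$, satisfying
$$C(q,r)=C(q,0)+O(r^2),\qquad C(0,0)=C.\tag{2}$$

In such a realization, $\gamma_k$ and $\gamma_l$ have a unique pair of nearest points close to $p_{kl}$, because the squared distance between $L_k$ and $L_l$ has a nondegenerate minimum. Let $\rho$ be the distance between these points. Let $\theta$ be the angle between the tangents there, compared by parallel transport along the shortest segment. The conclusion of the skewer theorem is $\rho=0$, $\theta=\pi/2$.

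**Definition.** The skewer version of $T$ *holds in $M$* if, for every $p$ and every admissible $C$ in $T_pM$, the conclusion holds in $C(q,r)$ for all sufficiently small $q$ and $r>0$.

Failure of the conclusion is an open condition. Replacing "all $q$" by "almost all $q$" therefore gives the same notion.

### Results

**Theorem 1.** *Let $T$ be any proper projective theorem, or the Petersen–Morley theorem. Let $M$ be a connected Riemannian manifold of dimension $n\ge3$. The skewer version of $T$ holds in $M$ if and only if $n=3$ and $M$ has constant sectional curvature.*

In particular, all these skewer theorems are equivalent as conditions on a Riemannian metric. All of them fail in $\mathbb R^n$, $S^n$ and $H^n$ for $n\ge4$.

A *stress* of a regular realization $u$ is a family of numbers $\lambda_{ij}=\lambda_{ji}$, $ij\in\Gamma^+$, with
$$\sum_{j\sim i}\lambda_{ij}u_j=0\quad\text{for every }i.\tag{3}$$
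There is exactly one stress with $\lambda_{kl}=1$ (Lemma 4). For an admissible $C\subset\mathbb R^3$ and a symmetric bilinear form $Q$, use this stress to define
$$\Omega_C(Q)=\sum_i\sum_{j\sim i}\lambda_{ij}\int_0^{s_{ij}}Q(L_i(s),u_j)\,ds.\tag{4}$$

**Theorem 2.** *Let $T$ be any configuration theorem, with or without polarity. Let $\dim M=3$, and let $C$ be admissible in $T_pM$.*

*(a) If $M$ has constant curvature, the skewer version of $T$ holds in $M$.*

*(b) For any metric, as $(q,r)\to(0,0)$, we have $\rho=O(r^2)$ and*
$$\cos\theta=-r^2\,\Omega_C(\mathrm{Ric}^0_p)+o(r^2),$$
*where $\mathrm{Ric}^0$ is the traceless Ricci tensor.*

*(c) If $T$ is a proper projective theorem or the Petersen–Morley theorem, then for every traceless $Q\ne0$ there is an admissible $C$ with $\Omega_C(Q)\neq0$.*

Part (a) is Tabachnikov's principle in the present setting. The new results are parts (b) and (c) and the "only if" part of Theorem 1. For instance, (b) and (c) show that the angle defects of five suitable shrinking Pappus configurations determine $\mathrm{Ric}^0_p$. I make no claim about the converse for individual theorems with polarity other than Petersen–Morley.

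I include a proof of (a) because a condition such as (R1), which is not stated in [T], is needed.

**Proposition 3.** *There is an incidence statement, true in $\mathbb{RP}^2$, whose skewer version fails for almost every realization in $\mathbb R^3$ and in $H^3$.*

The proof of (b) pairs a perturbation with a stress, a standard device in rigidity theory. For a related use with distances in curved spaces, see [PR, §4.7].

## 3. Stresses and Euclidean realizations

**Lemma 4.** *The stresses of a regular realization form a one-dimensional space, spanned by a stress with $\lambda_{kl}=1$.*

*Proof.* The vector $\sum_{j\sim i}\lambda_{ij}u_j$ is tangent to $S^2$ at $u_i$. So (3) says exactly that $\sum_{ij\in\Gamma^+}\lambda_{ij}\,d(u_i\cdot u_j)=0$ on the tangent space of $(S^2)^N$. By (R1) and (R2), $d(u_k\cdot u_l)$ is a unique linear combination of the other differentials, and those are independent. ∎

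Let $C\subset\mathbb R^3$ be a realization, and orient the edges. Define a linear map on tuples of affine functions $h_i:L_i\to\mathbb R$ by
$$\Phi_\Gamma(h)=\big(h_i(p_{ij})-h_j(p_{ij})\big)_{ij\in\Gamma}.$$
When $p_{kl}$ exists, define $\Phi_{\Gamma^+}$ in the same way.

**Lemma 5.** *Let $C\subset\mathbb R^3$ be a realization whose directions are regular. Then $L_k$ and $L_l$ meet at a right angle, and $C$ is admissible in $\mathbb R^3$. If $\Phi_\Gamma$ is onto, $C$ is admissible in every $\mathbb R^n$.*

*Proof.* The moments $v_i=o_i\times u_i$ satisfy
$$(o_i-o_j)\cdot(u_i\times u_j)=v_i\cdot u_j+u_i\cdot v_j.\tag{5}$$
Two nonparallel lines meet exactly when this quantity vanishes. It vanishes on the edges of $\Gamma$, and hence on $kl$ by Lemma 4. Also $u_k\perp u_l$.

Next linearize (1). By (R1), varying the directions produces arbitrary variations of the angle equations. Now keep the directions fixed. Varying $s_{ij}$ and $s_{ji}$ controls the components of $L_i(s_{ij})-L_j(s_{ji})$ along $u_i$ and $u_j$. The remaining component is (5). Translating the lines varies the $v_i\perp u_i$ freely, so (R1) controls these components too. Thus the linearization is onto.

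In $\mathbb R^n$, a variation in a direction $e\perp\mathbb R^3$ adds $h_i e$ to $L_i$, with $h_i$ affine. It does not change the angles to first order. So the linearization is the direct sum of the previous one and $n-3$ copies of $\Phi_\Gamma$. ∎

We obtain realizations from planar motions, as in Study's line geometry. Let $u(t)$ be a smooth path of regular planar realizations. At $t=0$ put
$$L_i=\{x: x\times u_i=\dot u_i\}.$$
For $ij\in\Gamma^+$ let $w=u_i\times u_j$. The angular velocity vector of the orthonormal frame $(u_i,u_j,w)$ lies on both $L_i$ and $L_j$. So these lines form an admissible realization in $\mathbb R^3$, and that vector is $p_{ij}$. Its components are
$$p_{ij}\cdot u_i=\dot u_j\cdot w,\qquad p_{ij}\cdot u_j=-\dot u_i\cdot w,\qquad p_{ij}\cdot w=\dot u_i\cdot u_j.\tag{6}$$

If $\Gamma^+$ is bipartite, a matrix $A\in GL_3(\mathbb R)$ acts by $A$ on points and by $A^{-\mathsf T}$ on lines, followed by normalization. This multiplies each function $u_i\cdot u_j$, $ij\in\Gamma^+$, by a positive function, so it preserves regularity.

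## 4. Constant curvature: proof of Theorem 2(a)

We may work in the simply connected space of curvature $\kappa$. Its Lie algebra of isometries is spanned by rotations $J_x$ and translations $P_x$, $x\in T_pM=\mathbb R^3$, with
$$[J_x,J_y]=J_{x\times y},\qquad[J_x,P_y]=P_{x\times y},\qquad[P_x,P_y]=\kappa J_{x\times y}.$$
Let $\mathbb A=\mathbb R[\tau]/(\tau^2-\kappa)$. The map $J_x+P_y\mapsto x+\tau y$ identifies this Lie algebra with $\mathbb A^3$ under the cross product. The connected isometry group therefore preserves the $\mathbb A$-bilinear dot product.

Assign to each oriented geodesic the unit infinitesimal rotation $\xi\in\mathbb A^3$ about it. This element is conjugate to $e_1$, so $\xi\cdot\xi=1$.

Suppose two geodesics have a common perpendicular of length $\sigma$ and make an angle $\theta$. Move the perpendicular to the $e_3$-axis and the first geodesic to the $e_1$-axis. The second is then obtained from the first by a screw motion about $e_3$, so
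$$\xi\cdot\xi'=\cos(\theta\pm\tau\sigma)=\cos\theta\,\big(1+O(\sigma^2)\big)\mp\tau\sin\theta\,\big(\sigma+O(\sigma^3)\big).\tag{7}$$
The expressions in large parentheses are real. For small $\sigma$, (7) vanishes exactly when $\theta=\pi/2$ and $\sigma=0$.

By (R1), the functions $U_i\cdot U_j$ for $ij\in\Gamma$, together with the functions $U_i\cdot U_i-1$, are part of an analytic coordinate system on $(\mathbb R^3)^N$ near $u$. So (R2) gives an identity
$$U_k\cdot U_l=\sum_{ij\in\Gamma}f_{ij}(U)\,U_i\cdot U_j+\sum_i f_i(U)\,(U_i\cdot U_i-1)$$
of convergent power series in $U-u$. Such an identity can be evaluated at any point of $(\mathbb A^3)^N$ close to $u$.

For small $(q,r)$, the geodesics of $C(q,r)$, viewed in $M$, pass close to $p$ with directions close to the $u_i$. Hence each $\xi_i$ is close to $u_i$. Substituting $U=\xi$ gives $\xi_k\cdot\xi_l=0$, and (7) gives the conclusion. ∎

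For a ruler construction this also recovers the global statement of [T]. Up to invertible factors, the generic $\xi_i$ are iterated cross products of free vectors of $\mathbb A^3$. The conclusion is then a polynomial identity, and we have proved it on an open set.

## 5. The defect formula: proof of Theorem 2(b)

Let $\Sigma=\mathrm{Ric}-\frac14\mathrm{scal}\cdot g$ be the Schouten tensor at $p$. In dimension 3, the expansion of the metric in normal coordinates is
$$g_x(v,v)=|v|^2-\tfrac13\Big(\Sigma(x,x)|v|^2+\Sigma(v,v)|x|^2-2\Sigma(x,v)\,x\cdot v\Big)+O(|x|^3|v|^2).$$
The substitution $x\mapsto x-\frac13\Sigma(x,x)x+\frac16|x|^2\Sigma x$ turns this into $(1-\Sigma(x,x))\delta+O(|x|^3)$. After rescaling, the substitution differs from the identity by $O(r^2)$, so it preserves (2). We may therefore assume
$$g_r=(1-r^2\Sigma(x,x))\,\delta+O(r^3),\tag{8}$$
with the same error bound for derivatives in $x$.

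Let $L_i,u_i,s_{ij},\lambda_{ij}$ now refer to $C(q,0)$, which is admissible for small $q$. All estimates below are uniform in $q$.

Parametrize $\gamma_i$ by Euclidean arclength, with unit tangent $t_i$. The geodesics of a metric $e^{2\phi}\delta$ satisfy $t'=(\nabla\phi)^\perp$, where $\perp$ denotes the component normal to $t$. Hence (2) and (8) give
$$t_i(s)=u_i+\eta_i-r^2\int_0^s(\Sigma L_i(s'))^\perp\,ds'+O(r^3),$$
with constant vectors $\eta_i=O(r^2)$.

For $ij\in\Gamma^+$, evaluate the tangents at the meeting point, or at the nearest points if $ij=kl$. The relevant parameters are $s_{ij}+O(r^2)$ and $s_{ji}+O(r^2)$. In particular $\rho=O(r^2)$. Writing $I_{ij}=\int_0^{s_{ij}}\Sigma(L_i(s),u_j)\,ds$, we get
$$t_i\cdot t_j=\eta_i\cdot u_j+\eta_j\cdot u_i-r^2(I_{ij}+I_{ji})+O(r^3).\tag{9}$$

By (8), Euclidean angles and $g_r$-angles agree up to $O(r^3)$. So the left side of (9) is $O(r^3)$ for $ij\in\Gamma$. For $ij=kl$ it is $\cos\theta+O(r^3)$, since both $\rho$ and the Christoffel symbols are $O(r^2)$.

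Multiply (9) by $\lambda_{ij}$ and sum over the edges. By (3) the terms containing the $\eta_i$ cancel, leaving
$$\cos\theta=-r^2\Omega_{C(q,0)}(\Sigma)+O(r^3).\tag{10}$$

Apply (10) to the unit sphere $S^3$, where $\Sigma=\delta/2$. Part (a) gives $\Omega_C(\delta)=0$ for every admissible $C$. So $\Sigma$ may be replaced in (10) by its traceless part, which is $\mathrm{Ric}^0_p$. Finally, $\Omega_{C(q,0)}$ is continuous in $q$. ∎

## 6. The defect does not vanish: proof of Theorem 2(c)

The forms annihilated by every $\Omega_C$ make up an $O(3)$-invariant subspace containing $\delta$. The traceless symmetric forms are an irreducible representation of $O(3)$. It therefore suffices to find one admissible $C$ and one form $Q$ with $\Omega_C(Q)\ne0$.

Take $Q=\nu\otimes\nu$, with $\nu$ a unit vector. Put $\nu_i=\nu\cdot u_i$ and $z_{ij}=\nu\cdot p_{ij}$. If $\nu_i\neq0$, the integral in (4) equals $\nu_j\big(z_{ij}^2-(\nu\cdot o_i)^2\big)/(2\nu_i)$. By (3), vertex $i$ then contributes
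$$\frac12\sum_{j\sim i}\lambda_{ij}z_{ij}^2\,\frac{\nu_j}{\nu_i}\tag{11}$$
to $\Omega_C(Q)$. A line contained in the plane $\nu^\perp$ contributes zero.

### 6.1. Proper projective theorems

Here $i$ denotes a point and $j$ a line. We may assume that $k$ is a point and $l$ is a line.

Take a regular realization $u$ and a vector $\nu$ orthogonal to none of its vectors. Let $C$ come from the projective motion $\exp(t\nu\nu^{\mathsf T})$. Then
$$\dot u_i=\nu_i(\nu-\nu_iu_i),\qquad\dot u_j=-\nu_j(\nu-\nu_ju_j).$$
For an edge $ij$ put $\zeta=\nu\cdot w$, so that $\zeta^2=1-\nu_i^2-\nu_j^2$. By (6),
$$p_{ij}=-\nu_j\zeta\,u_i-\nu_i\zeta\,u_j+\nu_i\nu_j\,w,\qquad z_{ij}=-\nu_i\nu_j\zeta .$$
Now (11) gives
$$\Omega_C(Q)=\frac12\sum_{ij\in\Gamma^+}\lambda_{ij}\,\nu_i\nu_j(\nu_i^2+\nu_j^2)(1-\nu_i^2-\nu_j^2)=-\sum_{ij\in\Gamma^+}\lambda_{ij}\,\nu_i^3\nu_j^3.\tag{12}$$
The second equality holds because, by (3), every monomial that is linear in $\nu_i$ or in $\nu_j$ sums to zero.

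We show that (12) is nonzero for a suitable choice of $u$ and $\nu$. Fix a regular realization with distinct points $X_i$, distinct lines $Y_j$ and normalized stress $\Lambda$. Rotate it so that $X_k=e_1$.

Its image under $A\in GL_3(\mathbb R)$ has the stress $\Lambda_{ij}|AX_i||A^{-\mathsf T}Y_j|$. Put $G=A^{\mathsf T}A$ and $\nu=AZ/|AZ|$, where $Z\in\mathbb R^3\setminus\{0\}$. Then (12) is a nonzero multiple of
$$F(G,Z)=\sum_{ij\in\Gamma^+}\Lambda_{ij}\,\frac{(Z^{\mathsf T}GX_i)^3\,(Z\cdot Y_j)^3}{(X_i^{\mathsf T}GX_i)\,(Y_j^{\mathsf T}\operatorname{adj}(G)\,Y_j)}.$$
The permitted pairs $(G,Z)$ form a nonempty open set. So it suffices to show that $F$ is not the zero rational function of the symmetric matrix $G$ and the vector $Z$.

Multiply $F$ by $G_{11}=X_k^{\mathsf T}GX_k$ and restrict to the hyperplane $G_{11}=0$. No other denominator vanishes identically there. For the points, this follows from distinctness. For a line, the denominator is the determinant of $G$ restricted to the plane $Y_j^\perp$, and this restriction can be nondegenerate while $e_1$ is isotropic. Hence only the terms with $i=k$ survive.

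For $j\sim k$ write $Y_j=(0,Y_{j2},Y_{j3})$. On $G_{11}=0$ we have
$$Y_j^{\mathsf T}\operatorname{adj}(G)Y_j=-(G_{13}Y_{j2}-G_{12}Y_{j3})^2.$$
So the restriction of $G_{11}F$ is
$$-(Z^{\mathsf T}Ge_1)^3\sum_{j\sim k}\Lambda_{kj}\frac{(Z\cdot Y_j)^3}{(G_{13}Y_{j2}-G_{12}Y_{j3})^2}.$$
The lines are distinct, so the linear forms in these denominators are pairwise nonproportional. Since $\Lambda_{kl}=1$, the term $j=l$ has a pole that no other term can cancel. Thus $F\ne0$.

### 6.2. The Petersen–Morley theorem

Let $\mathcal G$ be the group of order 4 generated by the reflections $x\mapsto-x$ and $y\mapsto-y$ of $\mathbb R^3$. Take the four $\mathcal G$-images of the line
$$D=(-1,1,0)+\mathbb R(1,1,1),$$
together with the three perpendicular pairs
$$\mathbb R(1,\pm1,0),\qquad(0,0,-3)+\mathbb R(\pm1,0,1),\qquad(0,0,3)+\mathbb R(0,1,\pm1).$$
The line $D$ meets one line of each pair at a right angle:

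| Meeting point | Direction $V$ of that line | Direction $V'$ of its partner |
|---|---|---|
| $(-1,1,0)$ | $(1,-1,0)$ | $(1,1,0)$ |
| $(-2,0,-1)$ | $(-1,0,1)$ | $(1,0,1)$ |
| $(0,2,1)$ | $(0,1,-1)$ | $(0,1,1)$ |

Each of the six lines is the skewer of two images of $D$, and its partner is the skewer of the other two. Calling the four images $a,b,c,d$ gives a Petersen–Morley realization $C$. No two of its directions are parallel, so it is admissible.

It is convenient to record a stress by the tensors $\pi_{ij}=\lambda_{ij}u_i\otimes u_j$. The conditions are $\pi_{ji}=\pi_{ij}^{\mathsf T}$ and $\sum_j\pi_{ij}=0$.

Assign $(1,1,1)\otimes V$ to the three edges leaving $D$, and extend by $\mathcal G$. The three vectors $V$ sum to zero, so the condition holds at the images of $D$. At the line with direction $V$, the two edges already assigned sum to $2V\otimes V'$. Assign $-2V\otimes V'$ to the edge leading to its partner. This is consistent, because a reflection exchanging the partners sends $V\otimes V'$ to $V'\otimes V$. We obtain a nonzero stress, hence a multiple of the normalized one.

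Take $\nu=e_1$. The third pair of lines lies in $\nu^\perp$, and so do the meeting points of all three pairs. Only the $\mathcal G$-images of the first two rows of the table contribute.

For those rows, $\lambda_{ij}=\sqrt6$, $\nu_i=1/\sqrt3$ and $\nu_j=\pm1/\sqrt2$. By (11), their contributions are
$$\tfrac12\lambda_{ij}z_{ij}^2\Big(\frac{\nu_j}{\nu_i}+\frac{\nu_i}{\nu_j}\Big)=\pm\tfrac52z_{ij}^2,$$
namely $5/2$ and $-10$. The total is $4(5/2-10)=-30\ne0$. This proves Theorem 2(c). ∎

**Proof of Theorem 1 for $n=3$.** Sufficiency is Theorem 2(a). Conversely, if the skewer version of $T$ holds in $M$, parts (b) and (c) give $\mathrm{Ric}^0=0$ everywhere. In dimension 3 the Ricci tensor determines the curvature tensor, so Schur's lemma shows that the sectional curvature is constant. ∎

## 7. Dimension at least four

Let $n\ge4$. It suffices to find an admissible $C$ in $\mathbb R^n$ such that the conclusion fails in Euclidean realizations $C(q,0)$ with $q$ arbitrarily small. By continuity, for any $M$ and $p$ it then fails in $C(q,r)$ for all small $r$.

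### 7.1. Proper projective theorems

Again $i$ and $k$ denote points, and $j$ and $l$ denote lines.

**Lemma 6.** *There is a realization $C\subset\mathbb R^3$ with regular directions for which $\Phi_{\Gamma^+}$ is onto.*

*Proof.* Suppose not. Orient the edges from points to lines. For every such $C$, some nonzero $\mu=(\mu_{ij})_{ij\in\Gamma^+}$ annihilates the image of $\Phi_{\Gamma^+}$. This means
$$\sum_{j\sim i}\mu_{ij}\,(1,\;p_{ij}\cdot u_i)=0\ \text{ for each }i,\qquad\sum_{i\sim j}\mu_{ij}\,(1,\;p_{ij}\cdot u_j)=0\ \text{ for each }j.\tag{13}$$

Fix a regular planar realization with distinct points and distinct lines. Call an affine chart *good* if the points have coordinates $(x_i,y_i)$ with the $x_i$ distinct and nonzero, and the lines have equations $y=m_jx+c_j$ with the $m_j$ distinct and nonzero. A generic chart is good, and goodness is an open condition.

Represent the points by $(x_i,y_i,1)$ and the lines by $(m_j,-1,c_j)$. For these vectors, the stress equations reduce to
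$$\sum_{j\sim i}\Lambda_{ij}(1,m_j)=0,\qquad\sum_{i\sim j}\Lambda_{ij}(1,x_i)=0.\tag{14}$$
The remaining components follow from $y_i=m_jx_i+c_j$. By Lemma 4, the nonzero solution $\Lambda$ is unique up to scale and has $\Lambda_{kl}\ne0$.

Call a pair of families $(\alpha_i;\beta_j)$ *dependent* if some $\mu\ne0$ satisfies
$$\sum_{j\sim i}\mu_{ij}(1,\beta_j)=0\ \text{ for each }i,\qquad\sum_{i\sim j}\mu_{ij}(1,\alpha_i)=0\ \text{ for each }j.$$
Dependence is preserved by rescaling $\alpha$ and $\beta$ separately. It is also preserved by limits, since we may take $|\mu|=1$.

*Step 1: the velocities $(\dot x_i;\dot m_j)$ of any projective flow are dependent.*

Apply $\operatorname{diag}(\epsilon,\epsilon^2,1)$ to the moving configuration. Its vectors become the normalizations of
$$(\epsilon x_i,\epsilon^2y_i,1)\quad\text{and}\quad(\epsilon m_j,-1,\epsilon^2c_j).$$
Thus $\dot u_i=\epsilon\dot x_ie_1+O(\epsilon^2)$, $\dot u_j=\epsilon\dot m_je_1+O(\epsilon^2)$ and $w=e_1+O(\epsilon)$. By (6),
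$$p_{ij}\cdot u_i=\epsilon\dot m_j+O(\epsilon^2),\qquad p_{ij}\cdot u_j=-\epsilon\dot x_i+O(\epsilon^2).$$
Take unit solutions of (13), divide the second components of the equations by $\epsilon$, and let $\epsilon\to0$ along a subsequence. This proves the claim.

*Step 2: in every good chart,*
$$\sum_{ij\in\Gamma^+}\Lambda_{ij}\,x_i^2/m_j=0.\tag{15}$$

For real constants $t$ and $K$, consider the projective vector field
$$\dot x=y+tx^2,\qquad\dot y=Ky+txy.$$
On the line $y=mx+c$ we have $\dot y-m\dot x=(Km+tc-m^2)x+(K-m)c$. So $\dot m=Km+tc-m^2$. Divide $\dot m$ by $K$ and let $K\to\infty$. By Step 1, the pair $(y_i+tx_i^2;\,m_j)$ is dependent for every $t$.

Let $\mu^t$ be a corresponding unit vector. Since $y_i=m_jx_i+c_j$ on edges, the equations at a line $j$ give
$$m_j\sum_{i\sim j}\mu^t_{ij}x_i+t\sum_{i\sim j}\mu^t_{ij}x_i^2=0.\tag{16}$$
Divide by $m_j$ and sum over $j$. The first terms cancel, because $\sum_{j\sim i}\mu^t_{ij}=0$. Hence $\sum\mu^t_{ij}x_i^2/m_j=0$ for $t\ne0$.

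By (16), any subsequential limit of $\mu^t$ as $t\to0$ is a nonzero solution of (14). This proves (15).

*Step 3: a contradiction.*

For small $\sigma$, the shear $y\mapsto y-\sigma x$ gives another good chart. It replaces $m_j$ by $m_j-\sigma$ and leaves $x_i$ and $\Lambda$ unchanged. By (15), the rational function
$$\sum_j\frac1{m_j-\sigma}\sum_{i\sim j}\Lambda_{ij}x_i^2$$
vanishes identically. Taking its residue at $\sigma=m_l$ shows that
$$\sum_{i\sim l}\Lambda_{il}x_i^2=0\quad\text{in every good chart.}\tag{17}$$

Now use the chart $(x,y)/(1+\sigma x)$, which is also good for small $\sigma$. Its slopes are $m_j-\sigma c_j$, and its stress is $\Lambda_{ij}(1+\sigma x_i)$. So (17) gives the identity
$$\sum_{i\sim l}\Lambda_{il}\frac{x_i^2}{1+\sigma x_i}=0.$$
The residue at $\sigma=-1/x_k$ forces $\Lambda_{kl}=0$, a contradiction. ∎

Take $C$ as in Lemma 6. Then $\Phi_\Gamma$ is onto as well, so $C$ is admissible in $\mathbb R^n$. Choose $h$ with
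$$\Phi_\Gamma(h)=0,\qquad h_k(p_{kl})-h_l(p_{kl})=1.$$
The variation $he_4$ solves the linearization of (1), so it is tangent to a smooth curve $C_t$ of Euclidean realizations.

Along this curve, the fourth coordinate of $L_k(s)-L_l(s')$ is $t\,(h_k(s)-h_l(s'))+O(t^2)$. This is nonzero for small $t\ne0$ and $(s,s')$ near $(s_{kl},s_{lk})$. Thus $\rho>0$, and the conclusion fails.

### 7.2. The Petersen–Morley theorem

We first give a counterexample in $\mathbb R^4=\mathbb C^2$. Let $\omega=e^{2\pi\mathrm i/3}$ and put
$$a=(\mathrm i+\mathbb R)\times\{1\},\qquad b=\omega a,\qquad c=\omega^2a.$$
These lines are pairwise skew, and
$$a'=\{-2\mathrm i\}\times(-\tfrac12+\mathrm i\mathbb R).$$
The lines $a$ and $a'$ are skew. Their skewer joins $(\mathrm i,1)$ to $(-2\mathrm i,-\frac12)$, so
$$a''=(\mathrm i,1)+\mathbb R(2\mathrm i,1).$$
The vectors $(\mathrm i,1)$ and $(2\mathrm i,1)$ are independent over $\mathbb C$. Hence $a''$, $b''=\omega a''$ and $c''=\omega^2a''$ are pairwise skew.

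If $d=S(a'',b'')$ met $c''$ at a right angle, uniqueness of skewers would give $d=S(b'',c'')=\omega d$. This is impossible, because multiplication by $\omega$ preserves no real direction.

In $\mathbb R^n$, a point and a direction vector of the skewer of two skew lines are rational functions of the same data for those lines. Meeting at a right angle is an algebraic condition. The counterexample therefore shows that the conclusion fails for an open dense set of triples $(a,b,c)$ in $\mathbb R^n$.

It remains to find an admissible $C$. The construction takes the skewers of seven pairs. In the plane, the corresponding seven products $u_i\cdot u_j$ measure the three sides of a spherical triangle, its three altitudes, and the angle between two altitudes. They are analytic and nonconstant near a small equilateral triangle. So along a generic motion of a generic nearby triangle, all seven have nonzero derivative.

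By (5), all seven pairs are skew in the resulting realization $C\subset\mathbb R^3$. Each constructed line thus meets its two predecessors at distinct points, where an affine function can take arbitrary values. Hence $\Phi_\Gamma$ is onto, and $C$ is admissible in $\mathbb R^n$.

Skewers of skew lines vary continuously, so all triples near the initial triple of $C$ give realizations near $C$. The conclusion fails for a dense set of them. This completes the proof of Theorem 1. ∎

## 8. Proof of Proposition 3

Incidence theorems that are true over $\mathbb R$ but false over $\mathbb C$ appear in [PS]. One that is true over fields but false over a ring with nilpotents appears in [KL]. The following example uses both phenomena.

Start with four points, no three collinear. They determine affine coordinates with origin $O$. The axes, the lines $x=1$ and $y=\pm x$, and the horizontal and vertical lines through any given finite point can all be constructed with a ruler.

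Choose $P=(1,s)$ and $P'=(1,t)$ on the line $x=1$. The horizontal through $P$ meets $y=x$ at $(s,s)$. The vertical through that point meets $OP$ at $(s,s^2)$. The same construction with $P'$ and $y=-x$ gives $(-t,-t^2)$.

Take all these elements and incidences as initial data. Add the hypothesis that $(-t,-t^2)$ lies on the horizontal through $(s,s^2)$. Let the conclusion be that $P$ lies on the $x$-axis. Every join and intersection is well defined for all $s$ and $t$, and the statement reads
$$s^2+t^2=0\ \Longrightarrow\ s=0.$$
This is true over $\mathbb R$.

We now use the classical dictionaries [T, §§2.4, 2.6]. Lines in $H^3$ are the nonisotropic points of $\mathbb{CP}^2$. Lines in $\mathbb R^3$ are the points of the projective plane over $\mathbb R[\tau]/(\tau^2)$. In both cases, meeting at a right angle means orthogonality.

So the skewer realizations in general position are given by a generic frame and a solution of $s^2+t^2=0$ in the relevant ring. Over $\mathbb C$, the solutions are $t=\pm\mathrm is$. Over the dual numbers, they are all pairs $s,t\in\tau\mathbb R$. In both cases $s\neq0$ for almost every solution, so the conclusion fails. ∎
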